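\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\euler}{\mathrm{e}}
\newcommand{\imi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

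\title{Homometry of modulated crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem of diffraction for crystals with a one-dimensional, real-analytic displacive modulation, in every space dimension and for any number of atoms per cell. Every ergodic point process with the diffraction of such a crystal is again a crystal of this kind. Apart from inversion, modulated atoms give rise to just two ambiguities: a finite convolution factor as in the theorem of Rosenblatt and Seymour, and a reversal of helicity of elliptical waves. In particular, a modulated lattice is determined by its diffraction up to translation and inversion. No genericity is assumed, and the result fails for smooth modulations.
\end{abstract}

\maketitle

\section{Introduction}

In 1930, Pauling and Shappell noticed that their X-ray data for the mineral bixbyite were compatible with two incongruent arrangements of atoms \cite{PS30}. Patterson named such arrangements homometric and found many further examples \cite{P39,P44}. To describe all structures with a given diffraction has been a basic problem of crystallography ever since. For finite sets, Rosenblatt and Seymour \cite{RS82} traced every ambiguity to one source: the structure is a convolution of two signed measures, and one of them can be inverted.

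\smallskip

Much less is known for aperiodic crystals. Baake and Grimm \cite{BG07} showed that homometry of model sets within one cut-and-project scheme is the covariogram problem for their windows. That problem has a positive answer for planar convex bodies \cite{AB09} and among smooth convex bodies of positive curvature \cite{Bi16}. They also pointed out that a homometry class might contain point sets of an entirely different nature. Lenz and Moody \cite{LM17} classified all ergodic spatial processes with a given pure point diffraction by their phase forms. Their processes need not be measures, and the classification does not tell which of them are point sets.

\smallskip

We study the inverse problem for modulated crystals \cite{W74,JCB07}. The direct problem is well understood. Lee, Lenz, Richard, Sing and Strungaru \cite{LLRSS} described these structures as strongly almost periodic measures, parametrized their hulls by a torus and computed their diffraction. A one-dimensionally modulated crystal corresponds to a measure $\mu$ on finitely many closed curves in that torus, and the Bragg intensities are the numbers $|\widehat\mu|^2$. Most modulated crystals found in experiments are of this type \cite{SH06}. We assume that the modulation functions are real-analytic, which includes all finite Fourier series.

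\smallskip

We first show that the homometry class contains nothing of a different nature. An ergodic point process with the diffraction of a uniformly discrete analytic modulated crystal is itself such a crystal (Theorem~\ref{thm:reg}). We then classify the homometric pairs of one-dimensionally modulated crystals (Theorems~\ref{thm:main} and~\ref{thm:class}). Up to inversion, and after splitting the Fourier module into finitely many cosets, the measures of their modulated atoms are $P*\rho$ and $Q*\rho$, where $P$ and $Q$ are homometric measures of \emph{finite} support. There is exactly one exception. If all atoms move on similar ellipses, the sense of rotation can be reversed.

It follows that a modulated lattice is determined by its diffraction, among all ergodic point processes, up to translation and inversion. The same holds for several atoms with essentially different modulation functions (Theorem~\ref{thm:unique}). We also find the homometry class of a lattice that carries any number of rationally independent waves (Theorem~\ref{thm:waves}). We are not aware of an earlier classification of this kind for modulated structures.

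\smallskip

The proof looks at satellites of high order. By stationary phase, the structure factor becomes a finite sum of exponentials whose coefficients are divergent series. Leading terms of such expansions carry curvature information, as is familiar from the covariogram problem \cite{Bi16}. We make use of the divergence itself. Dingle \cite{D73} and Berry and Howls \cite{BH91} discovered that the late terms of the series at one saddle reproduce the series at a neighboring saddle. Passing to late terms is a derivation. This is the simplest instance of \'Ecalle's alien calculus \cite{E81}, and we use it in the elementary form of Bender \cite{Be75} and Borinsky \cite{Bo18}. Near a turning point we obtain two derivations of square zero, and these separate the two factors of $\widehat\mu\,\overline{\widehat\mu}$.

\smallskip

Let us say what remains open. We do not classify homometric pairs for higher-dimensional modulations with mixed harmonics or with several atoms. Nor do we treat composite crystals or occupational modulations.

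\smallskip

The article is organized as follows. Section~\ref{sec:ex} collects motivating examples, and Section~\ref{sec:set} fixes the setting. In Section~\ref{sec:reg} we show that homometric point processes are modulated crystals. Section~\ref{sec:formal} translates structure factors into formal series, and Section~\ref{sec:main} proves the classification. The consequences for point sets are drawn in Section~\ref{sec:unique}. The Appendix contains what we need about divergent series.

\section{Waves on a lattice}\label{sec:ex}

\subsection{Overview}

Let $u:\RR\to\RR$ have period one, let $q$ be irrational and consider $\{\ell+u(q\ell):\ell\in\ZZ\}$. The Bragg peak at $k\in\ZZ+nq$ has amplitude
\begin{equation}\label{eq:amp}
\int_0^1 \euler^{-2\pi\imi(k\cdot u(\theta)+n\theta)}\dd\theta\,.
\end{equation}
The peaks with $n=0$ are the \emph{main reflections}, and the others are the \emph{satellites}. The modulus of \eqref{eq:amp} does not change if we replace $u$ by a \emph{translate} $a+u(\cdot-b)$ or by its \emph{inverse}
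\[
u^*(\theta)=-u(-\theta)\,.
\]

For sine modulated integers of small amplitude, it is easy to see why there is no further ambiguity. If $q\ell$ is close to an integer, the autocorrelation near $\ell$ records the distribution of the increments $u(\theta+q\ell)-u(\theta)$. Their second moments give the moduli of the Fourier coefficients of $u$, and these determine a sine wave up to translation. With two or more harmonics, the relative phases escape this argument.

\subsection{Homometric pairs}

The following examples show what a general result has to allow for. In $\RR^d$ and with several atoms $\ell+u_j(q\cdot\ell)$ per cell, the amplitude is proportional to the sum of the integrals \eqref{eq:amp} for the functions $u_j$.

\begin{example}[congruent atoms]
If $u_j=a_j+u$, the amplitude contains the factor $\sum_j\euler^{-2\pi\imi k\cdot a_j}$. We may thus replace $\{a_j\}$ by any homometric finite set, for instance by $\{-a_j\}$, and keep $u$.
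\end{example}

\begin{example}[reversal of helicity]\label{ex:hel}
Let $c\in\CC^d$ be such that $c$ and $\bar c$ are linearly independent. For $a_j\in\RR^d$ and $\lambda_j\in\CC$ put
\[
u_j(\theta)=a_j+\re(\lambda_jc\,\euler^{2\pi\imi\theta})\,,\qquad
v_j(\theta)=a_j+\re(\lambda_j\bar c\,\euler^{2\pi\imi\theta})\,.
\]
Given $k$, choose $b$ with $k\cdot\bar c=\euler^{-2\pi\imi b}\,k\cdot c$. Then $k\cdot v_j(\theta)=k\cdot u_j(\theta-b)$ for all $j$, so the two crystals are homometric. For two atoms with $0<|\lambda_1|<|\lambda_2|$ and $2(a_1-a_2)$ outside the lattice, they are not related by translation and inversion.
\end{example}

\begin{example}[smooth modulations]\label{ex:smooth}
The sets $\{0,1,4,10,12,17\}$ and $\{0,1,8,11,13,17\}$ are homometric but not congruent \cite{Bl77}. Let $A$ be either of them, and let $\psi\neq0$ be a small smooth function with support in $(0,1/40)$. Put $u(\theta)=\sum_{a\in A}\psi(\theta-a/40)$ on $[0,1]$. Then \eqref{eq:amp} equals
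\[
\delta_{n,0}+\sum_{a\in A}\euler^{-2\pi\imi na/40}\int\big(\euler^{-2\pi\imi k\psi(\theta)}-1\big)\euler^{-2\pi\imi n\theta}\dd\theta\,,
\]
whose modulus is the same for both choices of $A$. Hence a smooth modulation of the integers is in general not determined by its diffraction.
\end{example}

\section{Setting and notation}\label{sec:set}

\subsection{Modulated crystals}

Let $L\subset\RR^d$ be a lattice with dual lattice $L^0$. Fix wave vectors $q=(q_1,\dots,q_m)$ such that the points $q\cdot\ell=(q_1\cdot\ell,\dots,q_m\cdot\ell)$, $\ell\in L$, are dense in $\RR^m/\ZZ^m$.

\begin{definition}[modulated crystal]
Let $u_1,\dots,u_s:\RR^m/\ZZ^m\to\RR^d$ be real-analytic. The family $\Lambda$ of points $\ell+u_j(q\cdot\ell)$, where $\ell\in L$ and $1\le j\le s$, is an \emph{$m$-dimensionally modulated crystal} over $(L,q)$ with $s$ atoms. For $s=1$ it is a \emph{modulated lattice}. We call $\Lambda$ \emph{uniformly discrete} if the points belonging to different pairs $(\ell,j)$ have distance at least some $r>0$.
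\end{definition}

A crystal over $(L,q)$ is also a crystal over $(L,q/N)$ for every positive integer $N$, with modulation functions $u_j(N\,\cdot)$. Consider the lattice $\cL$ in $\RR^d\times\RR^m$ and its dual,
\[
\cL=\{(\ell,i-q\cdot\ell):\ell\in L,\ i\in\ZZ^m\}\,,\qquad
\cL^0=\Big\{(k,n)\in\RR^d\times\ZZ^m: k-\sum_i n_iq_i\in L^0\Big\}\,.
\]
The projection $(k,n)\mapsto k$ is one-to-one on $\cL^0$. Hence $x\mapsto[x,0]$ has dense range in the torus $\TT=\RR^{d+m}/\cL$. Let $\sigma_u$ be the image of normalized Lebesgue measure on $\RR^m/\ZZ^m$ under the map $\theta\mapsto[u(\theta),\theta]\in\TT$. Its Fourier coefficients are
\[
\widehat\sigma_u(k,n)=\int_{\RR^m/\ZZ^m}\euler^{-2\pi\imi(k\cdot u(\theta)+n\cdot\theta)}\dd\theta\,.
\]
We call $\mu=\sum_j\sigma_{u_j}$ the \emph{superspace measure} of $\Lambda$. Its translates are the superspace measures of the members of the hull of $\Lambda$. The reflected measure $\widetilde\mu$, whose Fourier coefficients are $\overline{\widehat\mu}$, is the superspace measure of $-\Lambda$. Indeed, $\widetilde{\sigma_u}=\sigma_{u^*}$.

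The Dirac comb of $\Lambda$ is strongly almost periodic, its hull is minimal and uniquely ergodic, and its Bragg intensities are the squared moduli of its Fourier--Bohr coefficients \cite[Secs.~4 and 7]{LLRSS}. By equidistribution of $q\cdot\ell$, the diffraction measure is therefore
\begin{equation}\label{eq:diff}
\widehat{\gamma_\Lambda}=\dens(L)^2\sum_{(k,n)\in\cL^0}|\widehat\mu(k,n)|^2\,\delta_k\,.
\end{equation}

\subsection{Point processes}

Diffraction does not see changes of density zero, so we compare $\Lambda$ with stationary objects. An \emph{ergodic point process} is an ergodic translation invariant probability measure $\PP$ on the locally finite subsets of $\RR^d$. Its autocorrelation is given by
\[
\gamma_\PP(\varphi)=\int\sum_{x\in X\cap[0,1)^d}\ \sum_{y\in X}\varphi(y-x)\dd\PP(X)\,.
\]
We call $\PP$ \emph{homometric} to $\Lambda$ if $\gamma_\PP=\gamma_\Lambda$, or equivalently if the diffraction measures agree. If almost all realizations are $r$-separated, the ergodic theorem shows that almost all of them have autocorrelation $\gamma_\PP$ along centered balls, compare \cite{BL04}.

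\subsection{Curve measures}

Let $m=1$. A \emph{curve measure} is a finite complex linear combination of measures $\sigma_u$ with $u$ analytic and non-constant. We refer to these $u$ as its \emph{curves}. Translating $\sigma_u$ amounts to replacing $u$ by a translate. A constant $u$ contributes to the main reflections only. A \emph{trigonometric polynomial} is the Fourier transform of a finitely supported complex measure on $\TT$.

We call $u$ \emph{elliptic of type $(c,N)$} if
\[
u(\theta)=a+\re(\lambda c\,\euler^{2\pi\imi N\theta})\,,
\]
where $\lambda\in\CC\setminus\{0\}$, $N$ is a positive integer, and $c,\bar c\in\CC^d$ are linearly independent. Let $u^\flat$ arise from $u$ by replacing $c$ by $\bar c$. Then $u^*$ is a translate of $u^\flat$. As in Example~\ref{ex:hel}, we have
\begin{equation}\label{eq:chi}
\widehat\sigma_{u^\flat}=\chi_{c,N}\,\widehat\sigma_u\,,\qquad
\chi_{c,N}(k,n)=\Big(\frac{k\cdot\bar c}{k\cdot c}\Big)^{n/N}.
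\end{equation}
Here we put $\chi_{c,N}(k,n)=1$ if $k\cdot c=0$ or $N\nmid n$.

\section{Point processes homometric to a modulated crystal}\label{sec:reg}

We show that both strong almost periodicity and analyticity can be read off from the autocorrelation. In this section, $m$ is arbitrary.

\begin{theorem}\label{thm:reg}
Let $\Lambda$ be a uniformly discrete modulated crystal over $(L,q)$ with $s$ atoms, and let $\PP$ be an ergodic point process homometric to $\Lambda$. Then the following hold.
\begin{itemize}
\item[(i)] $\PP$ is the invariant measure on the hull of a uniformly discrete modulated crystal $\Lambda'$ with $s$ atoms over $(L,q/N)$, for some $N$.
\item[(ii)] If $s=1$, we can take $N=1$. The modulation functions $u$ and $v$ of $\Lambda$ and $\Lambda'$ then satisfy
\[
\int\varphi\big(u(\theta+t)-u(\theta)\big)\dd\theta=\int\varphi\big(v(\theta+t)-v(\theta)\big)\dd\theta
\]
for all $t\in\RR^m$ and all real-analytic $\varphi:\RR^d\to\CC$.
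\end{itemize}
\end{theorem}

\begin{remark}
The theorem applies in particular to any Delone set with minimal and uniquely ergodic hull. If such a set has the diffraction of $\Lambda$, it is a modulated crystal. Step~2 below is the known description of almost periodic Delone sets by submanifolds of a torus, compare \cite{KL13,La22}.
\end{remark}

\begin{proof}
Write $\gamma=\gamma_\Lambda$. Let $\Lambda$ be $r$-separated, and let $K$ be a Lipschitz constant for all $u_j$. For $\ell\in L$, let $t(\ell)\in\RR^m$ be a shortest representative of $q\cdot\ell$ modulo $\ZZ^m$. We call $\ell$ \emph{good} if $K|t(\ell)|<r/4$.

\smallskip\noindent\emph{Step 1: almost periods.}
The measure $\gamma$ vanishes on $\{0<|x|<r\}$. Hence almost every realization $\Lambda'$ is $r$-separated, and the intensity of $\PP$ is $\gamma(\{0\})=\dens(\Lambda)$. Let $\ell$ be good, and let $B$ be the closed ball of radius $K|t(\ell)|$ about $\ell$. For each $x\in\Lambda$, the ball $x+B$ contains a point of $\Lambda$. Thus $\gamma(B)\ge\gamma(\{0\})$. For $x\in\Lambda'$, the ball $x+B$ contains at most one point of $\Lambda'$. By the definition of $\gamma_\PP$, almost surely it contains exactly one, for every $x\in\Lambda'$. Applying this to $\pm\ell$, we get
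\begin{equation}\label{eq:haus}
d_H(\Lambda'-\ell,\Lambda')\le K|t(\ell)|
\end{equation}
in the Hausdorff distance. Fix a realization $\Lambda'$ that satisfies \eqref{eq:haus} for all good $\ell$, has autocorrelation $\gamma$, and has a dense orbit in the support of $\PP$.

\smallskip\noindent\emph{Step 2: atomic surfaces.}
For $\theta\in\RR^m$, let $\Lambda'_\theta$ be the Hausdorff limit of $\Lambda'-\ell$ as $q\cdot\ell\to\theta$ modulo $\ZZ^m$. It exists by \eqref{eq:haus} and is $r$-separated. Moreover $d_H(\Lambda'_\theta,\Lambda'_{\theta'})\le K|\theta-\theta'|$ whenever the right hand side is less than $r/4$. Passing to nearest points, we see that
\[
Z=\{(x,\theta):x\in\Lambda'_\theta\}
\]
is a covering of $\RR^m$. It is thus a disjoint union of graphs of $K$-Lipschitz maps $\RR^m\to\RR^d$.

The set $Z$ is closed and $\cL$-invariant, so $Z/\cL$ is a compact manifold. Choose one graph $y_j$ over each of its finitely many components. The stabilizer of this graph in $\cL$ acts on it freely, discretely and cocompactly. It therefore has the form $\{(M_jt,t):t\in\varPi_j\}$, with a lattice $\varPi_j\subset\RR^m$ and a linear map $M_j$. Then $y_j(\theta)=M_j\theta+v_j(\theta)$, where $v_j$ is $\varPi_j$-periodic.

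\smallskip\noindent\emph{Step 3: increments.}
Let $\phi$ be continuous on $Z/\cL$. Thicken $\phi$ in the direction of $\RR^d$ by a small bump function of integral one. Unique ergodicity of the linear flow on $\TT$ then gives
\[
\lim_{R\to\infty}\frac1{\vol(B_R)}\sum_{x\in\Lambda'\cap B_R}\phi([x,0])=\dens(L)\sum_j\int_{\RR^m/\varPi_j}\phi([y_j(\theta),\theta])\dd\theta\,.
\]
Let $\ell$ be good and $t=t(\ell)$. If $x\in\Lambda'$ and $[x,0]=[y_j(\theta),\theta]$, the only point of $\Lambda'$ at distance less than $r/2$ from $x+\ell$ is $x+\ell+y_j(\theta+t)-y_j(\theta)$. The same applies to $\Lambda$. Evaluating $\gamma$ near $\ell$ for both sets, we obtain for every continuous $\varphi$ that
\begin{equation}\label{eq:incr}
\sum_j\int_{\RR^m/\varPi_j}\varphi\big(y_j(\theta+t)-y_j(\theta)\big)\dd\theta=\sum_{j=1}^s\int_{\RR^m/\ZZ^m}\varphi\big(u_j(\theta+t)-u_j(\theta)\big)\dd\theta\,.
\end{equation}
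By density, \eqref{eq:incr} holds for all $t$ near $0$.

\smallskip\noindent\emph{Step 4: analyticity.}
For $\varphi(x)=|x|^2$, the left hand side of \eqref{eq:incr} equals
\[
\sum_j\vol(\RR^m/\varPi_j)\Big(|M_jt|^2+2\sum_{\eta\in\varPi_j^0}|\widehat v_j(\eta)|^2\big(1-\cos2\pi\eta\cdot t\big)\Big)\,.
\]
The right hand side is analytic and bounded on $\RR^m$. A finite positive measure whose Fourier transform is analytic near $0$ has an exponential moment \cite[Sec.~7.1]{Lu70}. Hence the coefficients $\widehat v_j(\eta)$ decay exponentially, and each $v_j$ is analytic. Therefore \eqref{eq:incr} holds for all $t\in\RR^m$ if $\varphi$ is analytic. Boundedness now forces $M_j=0$, which in turn gives $\varPi_j\subset\ZZ^m$.

It follows that $\Lambda'$ consists of the points $\ell+v_j(q\cdot\ell+i)$ with $\ell\in L$ and $i\in\ZZ^m/\varPi_j$. This is a modulated crystal over $(L,q/N)$ as soon as $N\ZZ^m\subset\varPi_j$ for all $j$. It has $\sum_j[\ZZ^m:\varPi_j]$ atoms, and this number is $s$ by \eqref{eq:incr} for $\varphi=1$. Its hull is uniquely ergodic and equals the support of $\PP$. This proves (i). If $s=1$, there is only one graph, and $\varPi_1=\ZZ^m$. Thus (ii) follows from \eqref{eq:incr}.
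\end{proof}

\section{Structure factors of high order}\label{sec:formal}

Let $m=1$ and fix two curve measures $\mu$ and $\nu$. We will map their Fourier coefficients into a ring of formal series without zero divisors.

\subsection{Reduction to a coset}\label{sec:coset}

Choose a finite set $\cU$ that contains exactly one translate of each curve of $\mu,\nu,\widetilde\mu,\widetilde\nu$. We normalize its elliptic members. For each pair of conjugate complex lines that occurs, we fix a vector $c$ in one of the two lines. The elliptic members of $\cU$ are then taken to be pairs $u,u^\flat$ with $u(\theta)=\re(\lambda c\,\euler^{2\pi\imi N\theta})$ and $\lambda>0$. For such $u$ we write $\chi_u=\chi_{c,N}$. For every $u\in\cU$, let $1/N_u$ be its least period.

Let $G\subset\TT$ be a finitely generated group that contains the points $[0,1/N_u]$. We also require that it contain the translations needed to express the four measures, and the measures $\sigma_{u^*}$, in terms of the $\sigma_u$ with $u\in\cU$. Write $G=G_0\oplus G_1$ with $G_0$ finite and $G_1$ free. The annihilator of $G_0$ has finite index in $\cL^0$. We fix one of its cosets $C$.

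Let $R$ be the ring of functions on $C$ spanned by the characters $\xi\mapsto\euler^{-2\pi\imi\xi\cdot g}$, $g\in G$. Elements of $G_0$ give constants, and those of $G_1$ give linearly independent functions. Hence $R\cong\CC[G_1]$ is a ring of Laurent polynomials and has unique factorization. For $\tau\in\{\mu,\nu,\widetilde\mu,\widetilde\nu\}$ we have
\begin{equation}\label{eq:coef}
\widehat\tau=\sum_{u\in\cU}\tau_u\,\widehat\sigma_u\quad\text{on }C,\qquad\text{with }\tau_u\in R\,.
\end{equation}
The coefficients of $\widetilde\tau$ arise from those of $\tau$ by conjugation, permutation and multiplication by characters.

The condition $N_u\mid n$ holds either everywhere or nowhere on $C$. In the second case, $\widehat\sigma_u$ vanishes on $C$, and we remove $u$ from $\cU$. We also remove $u$ if all four coefficients $\tau_u$ vanish. The remaining set is still closed under inversion up to translation, and we assume that it is non-empty. Let $\cU_0\subset\cU$ be obtained by omitting the second member $u^\flat$ of each elliptic pair.

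\subsection{Projection to a line}

Let $W\subset\RR^{d+1}$ be the rational span of the preimage of $G$. It is countable and contains $\cL$. For $\kappa\in\RR^d$ put $f_u=\kappa\cdot u$. For elliptic $u\in\cU_0$ of type $(c,N)$, choose $b_u\in\RR$ with $\kappa\cdot c=\euler^{2\pi\imi Nb_u}\kappa\cdot\bar c$.

\begin{lemma}\label{lem:kappa}
Almost every $\kappa\in\RR^d$ has the following properties.
\begin{itemize}
\item[(i)] If $(y,t)\in W$ and $y\ne0$, then $\kappa\cdot y\neq0$.
\item[(ii)] For $u\in\cU_0$, the function $f_u$ is non-constant with least period $1/N_u$.
\item[(iii)] For different $u,v\in\cU_0$, the function $f_v$ is not a translate of $f_u$.
\item[(iv)] For elliptic $u,v\in\cU_0$ we have $(0,b_u)\notin W$, and $(0,b_u\pm b_v)\notin W$ unless $u$ and $v$ have the same type.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii), it suffices that $\kappa$ be orthogonal to none of the non-zero vectors $y$ and none of the non-zero Fourier coefficients $\widehat u(l)$.

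Suppose that (iii) fails for $u,v$ on a set of positive measure. On that set, we have $\kappa\cdot\widehat v(l)=\euler^{2\pi\imi lb}\kappa\cdot\widehat u(l)$ for all $l\ne0$, where $b$ depends on $\kappa$. Then $\widehat u(l)$ and $\widehat v(l)$ vanish for the same $l\neq0$. For the other $l\neq 0$, the rational functions $r_l=\kappa\cdot\widehat v(l)/\kappa\cdot\widehat u(l)$ have modulus one on $\RR^d$ and satisfy $r_l^{\,l'}=r_{l'}^{\,l}$. If all of them are constant, then $v$ is a translate of $u$, which is excluded. So some $r_N$ with $N>0$ has a simple zero. Comparing orders of vanishing shows that only $l=\pm N$ occur. Now
\[
(\kappa\cdot\widehat v(N))(\kappa\cdot\widehat v(-N))=(\kappa\cdot\widehat u(N))(\kappa\cdot\widehat u(-N))\,,
\]
and $\widehat v(N)$ is not proportional to $\widehat u(N)$. Hence $\widehat v(N)$ is a unimodular multiple of $\overline{\widehat u(N)}$. This means that $u$ is elliptic and $v=u^\flat$, which is excluded as well.

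For (iv), let $u$ and $v$ have types $(c,N)$ and $(c',N')$. As $W$ is countable, failure on a set of positive measure would make one of the rational functions
\[
\frac{\kappa\cdot c}{\kappa\cdot\bar c}\,,\qquad
\Big(\frac{\kappa\cdot c}{\kappa\cdot\bar c}\Big)^{N'}\Big(\frac{\kappa\cdot c'}{\kappa\cdot\bar c'}\Big)^{\pm N}
\]
constant. The first is not constant. By our normalization, the second can be constant only if $c=c'$ and $N=N'$.
\end{proof}

We fix such a $\kappa$ from now on.

\subsection{Saddles}\label{sec:saddles}

Each derivative $f_u'$ has mean zero and is not identically zero. Hence
\[
p_1=\min_{u\in\cU_0}\,\max_\theta f_u'(\theta)
\]
is positive. Let $\Omega$ be the universal cover of a small punctured complex disc about $p_1$. Let $I$ be the real interval to the left of $p_1$ in that disc, lifted to $\Omega$.

For $u\in\cU_0$, consider the real zeros $\theta_*$ of $f_u'-p_1$, one from each class modulo $1/N_u$. If $\theta_*$ has multiplicity $e$, the equation $f_u'(\theta)=p$ has $e$ solutions $\theta_\alpha(p)$ near $\theta_*$. They are holomorphic on $\Omega$, and going once around $p_1$ permutes them cyclically. We call the labels $\alpha$ \emph{saddles} of $u$, and we say that these $e$ saddles form a \emph{cluster}. A saddle is \emph{real} if $\theta_\alpha$ is real on $I$.

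We keep only the clusters that contain a real saddle. For $p\in I$, the real saddles of $u$ represent all real solutions of $f_u'(\theta)=p$ modulo $1/N_u$. By the choice of $p_1$, every $u\in\cU_0$ has a real saddle. Moreover, some $f'_u$ has maximum $p_1$, so at least one of our clusters has $e\ge2$.

For a saddle $\alpha$ of $u$, put
\[
h_\alpha(p)=f_u(\theta_\alpha(p))-p\,\theta_\alpha(p)\,,\qquad\text{so that}\qquad h_\alpha'=-\theta_\alpha\,,\quad h_\alpha''=-1/f_u''(\theta_\alpha)\,.
\]

\begin{lemma}\label{lem:distinct}
If $\alpha\neq\beta$, then $h_\alpha-h_\beta$ is not an affine function.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be saddles of $u$ and $v$. If $h_\alpha-h_\beta$ is affine, then $\theta_\alpha-\theta_\beta$ is a constant $b$. Letting $p\to p_1$, we see that $b$ is real. Now $f_u'(\theta+b)=f_v'(\theta)$ on an open set, and hence everywhere. By Lemma~\ref{lem:kappa}, we have $u=v$ and $b\in\ZZ/N_u$. So the two clusters coincide, $b=0$ and $\alpha=\beta$.
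\end{proof}

Let $\Theta_\alpha(s)$ be a holomorphic solution of $f_u(\Theta)-p\Theta=h_\alpha+s^2$ with $\Theta_\alpha(0)=\theta_\alpha$. It is unique up to the sign of $s$. Define a convergent series $a_\alpha$ and a formal series $S_\alpha$ by
\begin{equation}\label{eq:S}
\begin{split}
a_\alpha(y)&=\sum_{j\ge0}a_{\alpha,j}\,y^j=\sqrt y\,\frac{\mathrm d}{\mathrm dy}\big(\Theta_\alpha(\sqrt y)-\Theta_\alpha(-\sqrt y)\big)\,,\\
S_\alpha&=\sum_{j\ge0}\Gamma(j+\tfrac12)\,a_{\alpha,j}\,z^{-j}\,.
\end{split}
\end{equation}
The coefficients are holomorphic on $\Omega$. As $\Theta_\alpha'(0)^2=2/f_u''(\theta_\alpha)$, the constant term $S_{\alpha,0}$ satisfies
\begin{equation}\label{eq:lead}
S_{\alpha,0}^2=-2\pi h_\alpha''\neq0\,.
\end{equation}
Termwise integration of $\int\euler^{-zs^2}\Theta_\alpha'(s)\dd s$ gives $z^{-1/2}S_\alpha$. We choose the signs such that, for $p\in I$ and $z\to\imi\infty$, a real saddle contributes $z^{-1/2}\euler^{-zh_\alpha}S_\alpha$ to the stationary phase expansion of $\int\euler^{-z(f_u(\theta)-p\theta)}\dd\theta$.

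\subsection{The formal structure factor}

Let $\cH$ be the space of holomorphic functions on $\Omega$, and let $\cH_1$ be the subspace of affine functions. For $g=(y,t)\in W$ put $h_g(p)=\kappa\cdot y-pt$. The map $g\mapsto h_g$ is one-to-one by Lemma~\ref{lem:kappa}~(i). Choose a $\QQ$-linear complement $\cH'$ of $\{h_g:g\in\QQ\cL\}$ in $\cH$, and fix $\xi_0\in C$.

Let $\mathcal A$ be the group ring of $\cH'$ over the ring of formal power series in $z^{-1/2}$ with holomorphic coefficients on $\Omega$. As $\cH'$ is torsion-free, $\mathcal A$ has no zero divisors. Writing $[h']$ for its basis elements, we define a homomorphism $E$ from $\cH$ to the units of $\mathcal A$ by
\[
E(h'+h_g)=\euler^{-2\pi\imi\xi_0\cdot g}\,[h']\qquad(h'\in\cH',\ g\in\QQ\cL)\,.
\]
The symbol $E(h)$ plays the role of $\euler^{-zh}$. We put $X_\alpha=S_\alpha E(h_\alpha)$, and we let $R_1$ be the complex span of $E(\cH_1)$. The ring $\mathcal A$ is graded by $\cH/\cH_1$. The elements of $R_1$ have degree zero, and the $X_\alpha$ have pairwise different degrees by Lemma~\ref{lem:distinct}. Hence the $X_\alpha$ are linearly independent over $R_1$.

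Let $\cK\subset\RR^{d+1}$ be a narrow open cone about a ray through $(\kappa,-p_0)$, where $p_0\in I$. Note that $n\neq0$ on $\cK$. Let $\mathcal F$ be the ring of functions on $C\cap\cK$ generated by $R$, the functions $\chi_u^{\pm1}$ and the functions $\widehat\sigma_u$.

\begin{lemma}\label{lem:Phi}
There is a homomorphism of algebras $\Phi:\mathcal F\to\mathcal A$ such that
\[
\Phi(\euler^{-2\pi\imi\xi\cdot g})=E(h_g)\,,\qquad
\Phi(\chi_u)=E(-b_up)\,,\qquad
\Phi(\widehat\sigma_u)=z^{-1/2}N_u\sum_{\alpha}X_\alpha
\]
for $[g]\in G$ and $u\in\cU_0$. The sum runs over the real saddles of $u$.
\end{lemma}

\begin{proof}
On $C\cap\cK$, each generator has an asymptotic expansion
\begin{equation}\label{eq:exp}
\sum_i\euler^{-2\pi\imi\phi_i(\xi)}\,t_i(\xi)\qquad(|\xi|\to\infty)\,.
\end{equation}
Here the sum is finite, and the $\phi_i$ are real, analytic on $\cK$ and homogeneous of degree one. Each $t_i$ is an asymptotic series of analytic functions that are homogeneous of degrees $0,-1/2,-1,\dots$.

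For characters this is clear. For $\chi_u$, the phase is $n\,b_u(k)$, with $b_u(k)$ defined for $k$ as it was for $\kappa$. For $\widehat\sigma_u$, it is the method of stationary phase with parameters \cite[Sec.~7.7]{Ho83}. Stationary points that differ by $1/N_u$ give equal terms there, because $N_u\mid n$ on $C$.

Substitute $\xi=z(\kappa,-p)/2\pi\imi$ in the $t_i$, and replace $\euler^{-2\pi\imi\phi_i}$ by $E(\phi_i(\kappa,-p))$. This produces the stated values, and it is compatible with sums and products. It remains to show that a polynomial in the generators that vanishes on $C\cap\cK$ is sent to zero.

Let \eqref{eq:exp} be the expansion of such a polynomial. Some differences $\phi_i-\phi_{i'}$ may be of the form $\xi\cdot g$ with $g\in\QQ\cL$. Choose an integer $M\geq1$ such that $Mg\in\cL$ for these $g$ and $C'=\xi_0+M\cL^0\subset C$. On $C'$, we have $\euler^{-2\pi\imi\xi\cdot g}=\euler^{-2\pi\imi\xi_0\cdot g}=E(h_g)$. We can therefore merge the corresponding terms without changing the expansion on $C'$ or its image in $\mathcal A$. After merging, no difference $\nabla\phi_i-\nabla\phi_{i'}$ is a constant in $\cL/M$. We claim that now all $t_i$ vanish.

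Otherwise, let $-a$ be the highest degree in which some $t_i$ has a non-zero term, and let $t_i^a$ denote the terms of that degree. By analyticity, there is a unit vector $\omega\in\cK$ such that the $t_i^a(\omega)$ are not all zero and the $\nabla\phi_i(\omega)$ are pairwise different modulo $\cL/M$. Choose $\xi_l\in C'$ with $|\xi_l|\to\infty$ and $\xi_l/|\xi_l|\to\omega$, such that $\euler^{-2\pi\imi\phi_i(\xi_l)}$ converges to some $c_i$ for each $i$. For fixed $\eta\in M\cL^0$ we have
\[
\phi_i(\xi_l+\eta)=\phi_i(\xi_l)+\nabla\phi_i(\omega)\cdot\eta+o(1)\,.
\]
Evaluate \eqref{eq:exp} at $\xi_l+\eta$, multiply by $|\xi_l|^a$ and let $l\to\infty$. This gives
\[
\sum_ic_i\,t_i^a(\omega)\,\euler^{-2\pi\imi\nabla\phi_i(\omega)\cdot\eta}=0\qquad(\eta\in M\cL^0)\,.
\]
As $|c_i|=1$, this contradicts the linear independence of characters of $M\cL^0$.
\end{proof}

The map $\Phi$ sends different elements of $G_1$ to multiples of different basis elements. Hence it embeds $R$ into $R_1$. We identify $R$ with its image, and we write $\chi_u$ also for $\Phi(\chi_u)$. By Lemma~\ref{lem:kappa}~(iv), this element is transcendental over $R$.

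For $u\in\cU_0$, put $\tau_u^+=\tau_u+\tau_{u^\flat}\chi_u$ if $u$ is elliptic, and $\tau_u^+=\tau_u$ otherwise. By \eqref{eq:chi} and \eqref{eq:coef}, we have $\Phi(\widehat\tau)=z^{-1/2}F_\tau$, where
\begin{equation}\label{eq:F}
F_\tau=\sum_{u\in\cU_0}N_u\,\tau_u^+\sum_{\alpha\text{ real saddle of }u}X_\alpha\,.
\end{equation}
Thus $F_\tau=0$ only if all $\tau_u$ vanish. The same argument shows that the functions $\widehat\sigma_u$, $u\in\cU$, are linearly independent over $R$ on $C$. Finally, every real saddle occurs with non-zero coefficient in at least one of the four elements $F_\tau$.

\section{Homometric curve measures}\label{sec:main}

\subsection{Separating the factors}

We keep the notation of Section~\ref{sec:formal}. The next result is the core of the classification. We call two elements $F,F'$ \emph{proportional} if $xF'=yF$ for some non-zero $x,y\in R_1$.

\begin{proposition}\label{prop:sep}
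Let $F_1,\dots,F_4$ be non-zero $R_1$-linear combinations of the $X_\alpha$, and assume that every real saddle occurs in at least one of them. If $F_1F_2=F_3F_4$, then $F_1$ is proportional to $F_3$ or to $F_4$.
\end{proposition}

\begin{proof}
If one factor on the left is proportional to one on the right, then so are the two remaining factors. We may therefore permute the factors on either side, and we may exchange the sides.

\smallskip\noindent\emph{Step 1: two derivations.}
Consider the finitely many functions $h_\alpha-h_\beta-h_{\alpha'}+h_{\beta'}$ and $h_\alpha''-h_\beta''$. Choose $p_2\in\Omega$ close to $p_1$ such that none of them vanishes at $p_2$ or at another point over the same base point, unless it vanishes identically. Only countably many points are excluded. We evaluate all coefficients of the $S_\alpha$ at $p_2$, while the exponents in $E(h)$ remain functions. The resulting ring still has no zero divisors, and the $X_\alpha$ remain linearly independent over $R_1$ by \eqref{eq:lead}.

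Among all pairs of different saddles in a common cluster, take a pair $(\alpha_0,\beta_0)$ for which $\varrho=|h_{\beta_0}(p_2)-h_{\alpha_0}(p_2)|$ is least. Each cluster contains a real saddle and is permuted cyclically by the deck transformations. After moving $p_2$ to another point over the same base point, we may thus assume that $\alpha_0$ is real. Put $\zeta=h_{\beta_0}-h_{\alpha_0}\in\cH$.

Call $(\alpha,\beta)$ a \emph{link} if $\alpha$ and $\beta$ lie in a common cluster and $h_\beta-h_\alpha=\zeta$. By the choice of $p_2$, it is enough that this equality holds at $p_2$. Different links have no saddle in common, as no three critical values in a cluster are collinear by Lemma~\ref{lem:late}~(i).

By Lemmas~\ref{lem:der} and~\ref{lem:late}, the maps $\Delta_{\pm\zeta(p_2)}$ are derivations of the algebra generated by the $S_\alpha$. On the group ring of $\cH'$ over that algebra, we define derivations $D$ and $D'$ by
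\[
D\big(S[h']\big)=E(\zeta)\,(\Delta_{\zeta(p_2)}S)[h']\,,\qquad
D'\big(S[h']\big)=E(-\zeta)\,(\Delta_{-\zeta(p_2)}S)[h']\,.
\]
Both vanish on $R_1$. For every link $(\alpha,\beta)$, Lemma~\ref{lem:late}~(ii) gives
\begin{equation}\label{eq:link}
DX_\alpha=\pm\frac{X_\beta}{2\pi\imi}\,,\qquad D'X_\beta=\pm\frac{X_\alpha}{2\pi\imi}\,,
\end{equation}
and all other values of $D$ and $D'$ on the $X$'s are zero. In particular, $D^2$ and $D'^2$ vanish on the $R_1$-span $\mathcal V$ of the $X$'s. Since $\alpha_0$ occurs in one of the $F_i$, we may assume that $DF_1\neq0$.

\smallskip\noindent\emph{Step 2: logarithmic derivatives.}
Let $\partial$ be $D$ or $D'$, and let $Y_1Y_2=Y_3Y_4\neq0$ with $Y_i\in\mathcal V$. Apply $\partial$ once and twice, and use $\partial^2(Y_1Y_2)=2\,\partial Y_1\,\partial Y_2$. This shows that the two pairs in
\begin{equation}\label{eq:pairs}
\Big\{\frac{\partial Y_1}{Y_1},\frac{\partial Y_2}{Y_2}\Big\}=\Big\{\frac{\partial Y_3}{Y_3},\frac{\partial Y_4}{Y_4}\Big\}
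\end{equation}
have the same sum and the same product. Hence \eqref{eq:pairs} holds in the field of fractions.

We apply this to $D$ and the $F_i$. Exchanging $F_3$ and $F_4$ if necessary, we get
\begin{equation}\label{eq:FV}
F_1V'=F_3V\,,\qquad\text{where }V=DF_1\neq0\text{ and }V'=DF_3\neq0\,.
\end{equation}
Next, we apply \eqref{eq:pairs} to $D'$ and the identity \eqref{eq:FV}. It shows that $D'V/V$ equals $D'F_1/F_1$ or $D'V'/V'$. In the first case, we have $F_1\,D'V=V\,D'F_1$. Applying $D^2$ and using $DV=0$, we find $V\cdot DD'V=0$. But $V$ is a non-zero combination of the $X_\beta$ with $\beta$ the second member of a link, so $DD'V\neq0$ by \eqref{eq:link}. Therefore
\begin{equation}\label{eq:VV}
V\,D'V'=V'\,D'V\,.
\end{equation}

\smallskip\noindent\emph{Step 3: leading terms.}
Order the rational vector space $\cH/\cH_1$ totally, compatibly with addition. Let $xX_\beta$ be the term of highest degree in $V$, and let $y\in R_1$ be the coefficient of $X_\beta$ in $V'$. Put $U=xV'-yV$. Then $X_\beta$ does not occur in $U$, and $V\,D'U=U\,D'V$ by \eqref{eq:VV}.

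Suppose that $U\neq0$. Its term of highest degree belongs to some $\beta'\neq\beta$. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the corresponding links. As $D'$ shifts all degrees by $-\zeta$, comparison of the terms of highest degree in $V\,D'U=U\,D'V$ gives
\[
S_\beta S_{\alpha'}=\pm S_{\beta'}S_\alpha\,.
\]
We square the constant terms and use \eqref{eq:lead}. At $p_2$, this yields
\[
h_\beta''\,(h_{\beta'}''-\zeta'')=h_{\beta'}''\,(h_\beta''-\zeta'')\,,\qquad\text{that is,}\qquad\zeta''\,(h_\beta''-h_{\beta'}'')=0\,.
\]
By Lemma~\ref{lem:distinct} and the choice of $p_2$, neither factor vanishes at $p_2$. This contradiction shows that $xV'=yV$. Hence $y\neq0$, and $xF_3=yF_1$ by \eqref{eq:FV}. This is an identity between the coefficients in $R_1$, so it also holds before evaluation at $p_2$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $m=1$, and let $\mu$ and $\nu$ be curve measures on $\TT$. Then the following are equivalent.
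\begin{itemize}
\item[(i)] $|\widehat\mu|=|\widehat\nu|$ on $\cL^0$.
\item[(ii)] $|\widehat\mu(k,n)|=|\widehat\nu(k,n)|$ for all $(k,n)\in\cL^0$ with $n\neq0$.
\item[(iii)] There is a subgroup of finite index in $\cL^0$ such that, on each of its cosets,
\[
\widehat\mu=A\,\widehat\rho\,,\qquad\widehat\nu=B\,\widehat\rho\ \text{ or }\ \overline{\widehat\nu}=B\,\widehat\rho\,,\qquad|A|=|B|\,.
\]
Here $\rho$ is a curve measure, and one of the following holds.
\begin{itemize}
\item[(a)] $A$ and $B$ are trigonometric polynomials.
\item[(b)] All curves of $\rho$ are elliptic of one type $(c,N)$, and $A=P+P'\chi_{c,N}$ and $B=Q+Q'\chi_{c,N}$ with trigonometric polynomials $P,P',Q,Q'$.
\end{itemize}
\end{itemize}
If these conditions hold and all curves have positive weights, then every curve of $\nu$ is a translate of a curve of $\mu$ or of $\widetilde\mu$.
\end{theorem}

\begin{remark}
\begin{itemize}
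\item[(i)] Assume that no curve of $\mu$ is elliptic, as is always the case for $d=1$. Then (b) is not needed. Indicator functions of the cosets are trigonometric polynomials, so (iii) takes the form
\[
\mu=P*\rho\,,\qquad\nu=Q*\big(\epsilon*\rho+(\delta_0-\epsilon)*\widetilde\rho\,\big)\,.
\]
Here $P,Q,\epsilon$ are finitely supported measures with $P*\widetilde P=Q*\widetilde Q$ and $\epsilon*\epsilon=\epsilon$. This is the analogue of the Rosenblatt--Seymour theorem. The idempotent $\epsilon$ accounts for the torsion in $\TT$.
\item[(ii)] Example~\ref{ex:hel} is case (b) with $A=1$ and $B=\chi_{c,1}$.
\item[(iii)] The weights of the curves are arbitrary complex numbers, so the atoms may be of different species. Uniform discreteness is not required here.
\end{itemize}
\end{remark}

\begin{proof}
The implications (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii) are clear. Assume (ii), and fix a coset $C$ as in Section~\ref{sec:coset}. If the set $\cU$ is empty for $C$, we take $\rho=0$. Otherwise, Lemma~\ref{lem:Phi} gives
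\[
F_\mu F_{\widetilde\mu}=F_\nu F_{\widetilde\nu}\,.
\]
Here $F_\tau$ vanishes if and only if $F_{\widetilde\tau}$ does, and not all four elements vanish. Hence none of them does, and Proposition~\ref{prop:sep} applies. Replace $\nu$ by $\widetilde\nu$ if necessary. By \eqref{eq:F}, we then have
\begin{equation}\label{eq:prop}
\nu_u^+=w\,\mu_u^+\qquad(u\in\cU_0)
\end{equation}
for some $w\neq0$ in the field of fractions of $R_1$. Let $\mathbb K$ be the field of fractions of $R$.

\smallskip\noindent\emph{Case $w\in\mathbb K$.}
As each $\chi_u$ is transcendental over $\mathbb K$, we get $\nu_u=w\mu_u$ for all $u\in\cU$. Let $A\in R$ be a greatest common divisor of the $\mu_u$. Write $\mu_u=A\rho_u$ and put $B=wA$. Then $B\rho_u=\nu_u\in R$ for all $u$. Since the $\rho_u$ have no common factor, we have $B\in R$. Choosing a curve measure with $\widehat\rho=\sum_u\rho_u\widehat\sigma_u$ on $C$, we obtain the formulae in case (a).

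\smallskip\noindent\emph{Case $w\notin\mathbb K$.}
Let $u\in\cU_0$ satisfy $\mu_u^+\neq0$. By \eqref{eq:prop}, the curve $u$ is elliptic, and
\[
w=\frac{\nu_u+\nu_{u^\flat}\chi_u}{\mu_u+\mu_{u^\flat}\chi_u}
\]
is a non-constant M\"obius function of $\chi_u$ over $\mathbb K$. Hence $\mathbb K(\chi_u)=\mathbb K(w)$.

Let $v$ be a second such curve. An element of a torsion-free abelian group lies in the field of fractions of the group ring of a subgroup only if it lies in that subgroup. Thus $\mathbb K(\chi_u)=\mathbb K(\chi_v)$ implies that $(0,b_u\pm b_v)\in W$ for one of the signs. By Lemma~\ref{lem:kappa}~(iv), all these curves have the same type $(c,N)$. We write $\chi=\chi_{c,N}$.

A non-constant M\"obius function determines its coefficients up to a common factor. Therefore
\[
(\mu_u,\mu_{u^\flat},\nu_u,\nu_{u^\flat})=\rho_u\,(P,P',Q,Q')
\]
for all these $u$, with $\rho_u,P,P',Q,Q'\in\mathbb K$. We rescale such that the $\rho_u$ lie in $R$ and have no common factor. Then $P,P',Q,Q'\in R$. By \eqref{eq:chi}, we obtain the formulae in case (b) with $\widehat\rho=\sum_u\rho_u\widehat\sigma_u$.

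\smallskip

In both cases, $(|A|^2-|B|^2)\,\widehat\rho\,\overline{\widehat\rho}$ vanishes on $C\cap\cK$. The functions $\widehat\rho$ and $\overline{\widehat\rho}$ are non-trivial $R$-linear combinations of the $\widehat\sigma_u$, so their images under $\Phi$ are non-zero. Hence $\Phi(|A|^2-|B|^2)=0$. Now $|A|^2-|B|^2$ lies in $R$ or in $R[\chi^{\pm1}]$, and $\chi$ is transcendental over $R$. So all its coefficients vanish, and $|A|=|B|$ on all of $C$. This proves (iii).

For the last claim, take for $C$ the coset containing $0$. There, $\mu_u(0)$ is the total weight of the translates of $u$ in $\mu$, and likewise for $\nu$. By positivity, $\mu_u\neq0$ if and only if such a translate occurs. Now \eqref{eq:prop} shows that $\nu_u^+\neq0$ implies $\mu_u^+\neq0$. The claim follows, because $u^\flat$ is a translate of $u^*$.
\end{proof}

\section{Crystals determined by their diffraction}\label{sec:unique}

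We now combine Theorems~\ref{thm:reg} and~\ref{thm:main}. The \emph{modulated part} of a superspace measure is the sum of the $\sigma_{u_j}$ with $u_j$ non-constant.

\subsection{The homometry class}

\begin{theorem}\label{thm:class}
Let $\Lambda$ be a uniformly discrete, one-dimensionally modulated crystal over $(L,q)$ with $s$ atoms. An ergodic point process is homometric to $\Lambda$ if and only if it is the invariant measure on the hull of a uniformly discrete modulated crystal $\Lambda'$ over $(L,q)$ with $s$ atoms such that
\begin{itemize}
\item[(i)] the modulated parts of $\Lambda$ and $\Lambda'$ are related as in Theorem~\ref{thm:main}~(iii), and
\item[(ii)] the main reflections of $\Lambda$ and $\Lambda'$ have the same intensities.
\end{itemize}
If all atoms of $\Lambda$ are modulated, then (i) implies that the same is true for $\Lambda'$ and that (ii) holds.
\end{theorem}

\begin{proof}
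Sufficiency follows from \eqref{eq:diff}. Conversely, Theorem~\ref{thm:reg} provides a crystal $\Lambda'$ over $(L,q/N)$. We regard $\Lambda$ as a crystal over $(L,q/N)$ as well. By \eqref{eq:diff}, the two modulated parts satisfy condition (ii) of Theorem~\ref{thm:main}. Hence each non-constant modulation function of $\Lambda'$ is a translate of some $u_j(N\,\cdot)$ or $u_j^*(N\,\cdot)$. In particular it has period $1/N$, so $\Lambda'$ is a crystal over $(L,q)$. Now (i) and (ii) follow from \eqref{eq:diff} and Theorem~\ref{thm:main}.

Finally, (i) implies that the modulated parts have Fourier coefficients of equal modulus everywhere. At $\xi=0$, this says that both crystals have the same number of modulated atoms. The last claim follows.
\end{proof}

\subsection{Atoms with different modulations}

For periodic crystals, a few atoms per cell suffice to produce homometric pairs \cite{P44}. A modulation that distinguishes the atoms removes this ambiguity.

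\begin{theorem}\label{thm:unique}
Let $\Lambda$ be as in Theorem~\ref{thm:class}. Assume that all $u_j$ have least period one and that no two of them are translates. Assume also that there is no $c$ such that each $u_j$ is elliptic of type $(c,1)$ or $(\bar c,1)$. Then every ergodic point process homometric to $\Lambda$ is the invariant measure on the hull of $\Lambda$ or of $-\Lambda$.
\end{theorem}

\begin{proof}
Let $\mu$ and $\nu$ be the superspace measures of $\Lambda$ and of the crystal $\Lambda'$ from Theorem~\ref{thm:class}. Write $\mu=\sum_{u\in\cU_\mu}\delta_{a_u}*\sigma_u$, where $\cU_\mu\subset\cU$ has $s$ elements. On every coset $C$, the coefficients $\mu_u$ with $u\in\cU_\mu$ are characters and hence non-zero. Our last assumption thus excludes the case $w\notin\mathbb K$ in the proof of Theorem~\ref{thm:main}. So on each coset, the coefficient vector $(\nu_u)$ is a non-zero multiple over $\mathbb K$ of $(\mu_u)$ or of $(\widetilde\mu_u)$.

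Replacing $\Lambda$ by $-\Lambda$ if necessary, we may assume that the first alternative holds on some coset. Then every $u\in\cU_\mu$ has a translate among the curves of $\nu$. As $\Lambda'$ has $s$ atoms, we get $\nu=\sum_{u\in\cU_\mu}\delta_{b_u}*\sigma_u$ for some $b_u\in\TT$. If the second alternative occurs on some coset, we also have $\widetilde\mu=\sum_{u\in\cU_\mu}\delta_{a'_u}*\sigma_u$.

Consider the set of $\xi\in\cL^0$ for which $\euler^{2\pi\imi\xi\cdot(b_u-a_u)}$ does not depend on $u$. If the second alternative occurs, consider also the corresponding set for $b_u-a_u'$. These sets are subgroups, and they cover $\cL^0$. No group is a union of two proper subgroups. Hence $b_u-a_u$ or $b_u-a'_u$ is independent of $u$, which means that $\nu$ is a translate of $\mu$ or of $\widetilde\mu$.
\end{proof}

\subsection{Modulated lattices}

For one atom per cell, no assumption on the modulation function is needed beyond analyticity. We can even allow several independent waves.

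\begin{theorem}\label{thm:waves}
Let $u_1,\dots,u_m:\RR/\ZZ\to\RR^d$ be real-analytic, and assume that the modulated lattice
\[
\Lambda=\{\ell+u_1(q_1\cdot\ell)+\dots+u_m(q_m\cdot\ell):\ell\in L\}
\]
is uniformly discrete. The ergodic point processes homometric to $\Lambda$ are exactly the invariant measures on the hulls of the lattices obtained by replacing some of the $u_i$ by $u_i^*$.

In particular, a uniformly discrete, one-dimensionally modulated lattice is determined by its diffraction up to passing to its hull and inversion.
\end{theorem}

\begin{remark}
By Example~\ref{ex:smooth}, analyticity cannot be replaced by smoothness. Nor is inversion of the whole lattice the only ambiguity for $m\ge2$. For example, $\sin2\pi\theta+\cos4\pi\theta$ is not a translate of its inverse. Two independent waves of this shape give four different homometric hulls.
\end{remark}

\begin{proof}
Write $u(\theta)=\sum_iu_i(\theta_i)$. We have $\widehat\sigma_u(k,n)=\prod_i\widehat\sigma_{u_i}(k,n_i)$, and inverting $u_i$ conjugates one factor. Hence the lattices listed are homometric to $\Lambda$. They are uniformly discrete, since their autocorrelation is that of $\Lambda$ and their hulls are minimal.

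Conversely, let $v$ be the modulation function provided by Theorem~\ref{thm:reg}~(ii). Taking $\varphi(x)=|x|^2$ there, we get $|\widehat v(n)|=|\widehat u(n)|$ for all $n\neq0$. So $\widehat v$ is supported on the coordinate axes. Thus $v(\theta)=\sum_iv_i(\theta_i)$, and $v_i$ is constant if and only if $u_i$ is.

Now take $\varphi(x)=\euler^{-2\pi\imi k\cdot x}$, and let $t$ lie on the $i$-th axis. Since
\[
\int_0^1\euler^{-2\pi\imi k\cdot(u_i(\theta+t_i)-u_i(\theta))}\dd\theta=\sum_{n\in\ZZ}|\widehat\sigma_{u_i}(k,n)|^2\,\euler^{2\pi\imi nt_i}\,,
\]
we find $|\widehat\sigma_{u_i}(k,n)|=|\widehat\sigma_{v_i}(k,n)|$ for all $k\in\RR^d$ and $n\in\ZZ$. If $u_i$ is non-constant, we apply the last assertion of Theorem~\ref{thm:main} over $(L,q_i)$. It shows that $v_i$ is a translate of $u_i$ or of $u_i^*$. Translating the individual waves does not change the hull.
\end{proof}

\appendix

\section{Late terms of saddle point expansions}

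We prove the two facts about divergent series that were used in Proposition~\ref{prop:sep}. Both are known in substance. The first is the product rule of \cite{Be75,Bo18}, with several singularities on one circle. The second is the resurgence formula of \cite{D73,BH91} for coalescing saddles.

\subsection{Asymptotic derivations}

Let $\varrho>0$. We define a class $\cS_\varrho$ of formal series $S=\sum_js_jz^{-j}$. A series belongs to $\cS_\varrho$ if there are series $\Delta_\zeta S=\sum_is_{\zeta,i}z^{-i}$, indexed by the complex numbers with $|\zeta|=\varrho$ and zero for all but finitely many $\zeta$, such that for every $J\ge0$
\begin{equation}\label{eq:late}
s_j=\sum_\zeta\sum_{i<J}s_{\zeta,i}\,\Gamma(j-i)\,\zeta^{i-j}+O\big(\Gamma(j-J)\varrho^{-j}\big)\qquad(j\to\infty)\,.
\end{equation}
A finite sum $\sum_\zeta c_\zeta(\varrho/\zeta)^j$ tends to zero only if all $c_\zeta$ vanish. By induction on $i$, the series $\Delta_\zeta S$ are therefore uniquely determined.

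\begin{lemma}\label{lem:der}
The class $\cS_\varrho$ is an algebra, and $\Delta_\zeta(ST)=T\Delta_\zeta S+S\Delta_\zeta T$.
\end{lemma}

\begin{proof}
Let $T=\sum_jt_jz^{-j}$ and $J\ge1$. For large $j$, the $j$-th coefficient of $ST$ is
\[
\sum_{l<J}(t_ls_{j-l}+s_lt_{j-l})+\sum_{l=J}^{j-J}s_lt_{j-l}\,.
\]
By \eqref{eq:late} with $J=0$, the last sum is at most a constant times $\varrho^{-j}\sum_{l=J}^{j-J}\Gamma(l)\Gamma(j-l)$. By log-convexity, every term except the two outer ones is at most $\Gamma(J+1)\Gamma(j-J-1)$. Hence that sum is $O(\Gamma(j-J)\varrho^{-j})$. In the first sum, insert \eqref{eq:late} for $s_{j-l}$ and $t_{j-l}$, with $J-l$ in place of $J$. This gives \eqref{eq:late} for $ST$ with the stated series.
\end{proof}

\subsection{Coalescing saddles}

Let $f$ be holomorphic near $\theta_*$, and let $f'-p_1$ have a zero of order $e\geq1$ at $\theta_*$. For $p\ne p_1$ close to $p_1$, define $\theta_\alpha$, $h_\alpha$, $a_\alpha$ and $S_\alpha$ for the $e$ saddles of this cluster as in Section~\ref{sec:saddles}.

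\begin{lemma}\label{lem:late}
There is $r_0>0$ such that the following hold for all $p\neq p_1$ sufficiently close to $p_1$.
\begin{itemize}
\item[(i)] The $e$ numbers $h_\alpha$ are different, and no three of them are collinear. Their differences tend to zero as $p\to p_1$.
\item[(ii)] Let $0<\varrho<r_0$, and assume that $\varrho\le|h_\beta-h_\alpha|$ for all $\beta\neq\alpha$. Then $S_\alpha\in\cS_\varrho$. We have $\Delta_\zeta S_\alpha=\pm S_\beta/2\pi\imi$ if $\zeta=h_\beta-h_\alpha$, and $\Delta_\zeta S_\alpha=0$ for all other $\zeta$ of modulus $\varrho$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $g_p(\theta)=f(\theta)-p\theta$. For $p$ close to $p_1$, the map $g_p$ is a branched covering of degree $e+1$ from a neighborhood of $\theta_*$ onto a fixed disc about $g_{p_1}(\theta_*)$. Let $3r_0$ be the radius of this disc. The critical points of the covering are the $\theta_\alpha$.

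Write $f'(\theta)=p_1+b(\theta-\theta_*)^e+\cdots$, and choose $\varepsilon$ with $b\varepsilon^e=p-p_1$. Then
\[
g_p(\theta_*+\varepsilon w)=g_p(\theta_*)+b\varepsilon^{e+1}\big(g(w)+O(\varepsilon)\big)\,,\qquad g(w)=\frac{w^{e+1}}{e+1}-w\,,
\]
locally uniformly in $w$. The critical points of $g$ are the $e$-th roots of unity $\omega$, and the critical values $-e\omega/(e+1)$ form a regular polygon. This proves (i).

Over the open disc inscribed by these critical values, that is, over $\{|x|<e/(e+1)\}$, the map $g$ has $e+1$ holomorphic inverse branches. One of them passes through $0$, and the others pass through the points $(e+1)^{1/e}\omega$. Restricting $g$ to the ray through $\omega$, we see that the two branches that meet at $\omega$ are those through $0$ and through $(e+1)^{1/e}\omega$. Hence the pairs belonging to two different critical points have exactly one branch in common. By continuity of the roots, this persists for $g_p$ in the following form. Follow the two roots of $g_p=h_\alpha+y$ that coincide at $y=0$ along the segment from $0$ to $\zeta=h_\beta-h_\alpha$. Then exactly one of them ends at $\theta_\beta$, and the other is holomorphic at $\zeta$.

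Near $y=\zeta$, the difference of these two roots is therefore a holomorphic function plus
\[
\pm\tfrac12\Big(\Theta_\beta\big(\sqrt{y-\zeta}\big)-\Theta_\beta\big(-\sqrt{y-\zeta}\big)\Big)\,.
\]
Let $\delta>0$ be small. It follows that $a_\alpha$ extends holomorphically to the disc $|y|\le(1+\delta)\varrho$, slit radially outward from those points $\zeta=h_\beta-h_\alpha$ that have modulus $\varrho$. Its singularities at these points are integrable. By \eqref{eq:S}, its jump across such a slit is $\pm\sqrt y\,(y-\zeta)^{-1/2}a_\beta(y-\zeta)$. Cauchy's formula with $y=\zeta(1+t)$ gives
\[
a_{\alpha,j}=\sum_\zeta\frac{\pm\zeta^{-j}}{2\pi\imi}\int_0^\delta t^{-1/2}\,a_\beta(\zeta t)\,(1+t)^{-j-1/2}\dd t+O\big((1+\delta)^{-j}\varrho^{-j}\big)\,.
\]
We expand $a_\beta(\zeta t)$ up to an error $O(t^J)$ and use
\[
\int_0^\infty t^{i-1/2}(1+t)^{-j-1/2}\dd t=\frac{\Gamma(i+\frac12)\,\Gamma(j-i)}{\Gamma(j+\frac12)}\,.
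\]
The part of this integral over $t>\delta$ is exponentially small in $j$. After multiplication by $\Gamma(j+\frac12)$, we obtain \eqref{eq:late} for $S_\alpha$ with $\Delta_\zeta S_\alpha=\pm S_\beta/2\pi\imi$. This proves (ii).
\end{proof}

\end{document}
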